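# Clifford modules and the extension problem for great sphere fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every germ of a fibration of an odd-dimensional sphere by great circles extends to the whole sphere. We show that the analogous statement for great 3-spheres fails in $S^{4n+3}$ for every $n\ge 2$, even if the extension is only required to be continuous. The obstruction is an integer index of the linearized germ, which we constrain modulo 24 using the spin orientation of $KO$. Conversely, smooth extendability depends only on the homotopy class of the linearization. After stabilization, the index is the only obstruction to extending to a fibration equivalent to the Hopf fibration.

## 1. Introduction

### 1.1. Rapid Summary

We compare two descriptions of a fibration of $S^{4n+3}$ by great 3-spheres.

(a) Near one fiber it is given, to first order, by a linear family $\sigma(x)$, $x\in\mathbb R^4$, of matrices that are invertible for $x\neq0$. Graded $\mathrm{Cl}_4$-modules are examples. There are two irreducible ones, and locally they can be mixed at will.

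(b) Its mapping cone has the cohomology ring of $\mathbb HP^{n+1}$. The fiber becomes a 4-sphere in this cone, dual to the $n$-th power of the generator.

The normal bundle of the 4-sphere in (b) is clutched by the family in (a). Comparing its $KO$-Thom class with an $n$-th power restricts $\sigma$. For instance, the 4-planes
$$\{(x,\;y_1x,\;y_2\bar x):x\in\mathbb H\}\subset\mathbb H^3,\qquad |y_1|,|y_2|<\varepsilon,$$
fiber an open subset of $S^{11}$. For no $\varepsilon>0$ are they part of a fibration of $S^{11}$.

### 1.2. Linear Overview

The *extension problem* asks whether a smooth fibration by great spheres, given near one fiber, extends to the whole sphere. It is of interest where global fibrations exist: for circles in $S^{2n+1}$, for 3-spheres in $S^{4n+3}$ and for 7-spheres in $S^{15}$. Cahn, Gluck and Nuchi [CGN] showed that the answer is yes for circles. We show that it is no for 3-spheres in all dimensions beyond seven.

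**Theorem A** (Theorem 5.1). *For every $n\ge2$ there is a real-analytic germ of a fibration of $S^{4n+3}$ by great 3-spheres which extends to no locally trivial $S^3$-bundle with total space $S^{4n+3}$. In particular, it extends to no smooth or continuous great sphere fibration. The same holds for every germ that is $C^1$-close to it.*

Section 2 attaches to a germ its *symbol* $\sigma$ and, for 3-sphere fibers, an integer *index*. The Hopf fibration of $S^{4n+3}$ has index $n$. Section 3 restricts the index of an extendable germ.

**Theorem B** (Theorem 3.4). *Let $n\ge2$, and consider a germ of index $d$ in $S^{4n+3}$.*

1. *If it extends to an $S^3$-bundle, then $\gcd(d,24)=\gcd(n,24)$.*
2. *If it extends to a great sphere fibration, then $d\equiv\pm n \pmod 8$ and $d\equiv\pm n\pmod 3$, with independent signs.*
3. *If it extends to a bundle topologically equivalent to the Hopf fibration, then $d=\pm n$.*

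Section 4 constructs extensions. To *stabilize* a germ is to add quaternionic coordinates in which it agrees with the Hopf fibration.

**Theorem C** (Theorems 4.1 and 4.4).

1. *In any fiber dimension, whether a germ extends to a smooth great sphere fibration depends only on the homotopy class of its symbol.*
2. *Consider a germ of index $d\geq0$ in $S^{4n+3}$. Some stabilization of it extends to a smooth great sphere fibration equivalent to the Hopf fibration if and only if $d=n$.*

Section 5 applies these results to Clifford modules and to skew fibrations of Euclidean space.

We do not decide whether a germ with $d\ne\pm n$ that satisfies the congruences can extend. For 3-spheres in $S^7$ and 7-spheres in $S^{15}$, we prove extension without stabilization only for symbols homotopic to those of Hopf fibrations.

### 1.3. Related Work

Gluck, Warner and Yang [GWY] described smooth great sphere fibrations through their tangent bilinear maps; Lemma 2.2 is a form of their criterion. The extension theorem for great circles is [CGN, Theorem B], and was previously known only for $S^3$. Harrison [Har, Theorem 1.5] proved the affine analogue in every fiber dimension: each germ of a smooth nondegenerate fibration of Euclidean space by affine subspaces extends. Our examples are the Hurwitz–Radon fibrations of Ovsienko and Tabachnikov [OT], viewed on the sphere. We know of no earlier non-extendable germ in dimensions where great sphere fibrations exist.

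The obstruction is an instance of Adams' real $e$-invariant [Ad]. For the Hopf fibration it recovers the classical fact that the top cell of $\mathbb HP^{n+1}$ is attached to the previous one by $n\nu$; see [J]. Lemma 3.2 follows the method of Adams and Atiyah [AA], and Sato [S] applied $K$-theory to great 3-sphere fibrations in his work on the Blaschke conjecture. Theorem 4.1 adapts the interpolation argument of [CGN]. Lemma 4.3 is a quaternionic version of the linearization trick of Higman [Hi] and Atiyah–Bott [AB].

### 1.4. Conventions

Bundles are locally trivial and have Hausdorff base. Two bundles with the same total space are *topologically (smoothly) equivalent* if a homeomorphism (diffeomorphism) carries fibers to fibers. Cohomology is integral unless stated otherwise. We write
$$\mathrm{ph}\colon KO^{4l}\to KU^{4l}\cong KU^0\to H^*(-;\mathbb Q)$$
for the Chern character of the complexification. It is multiplicative.

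## 2. Germs and Symbols

### 2.1. Great sphere fibrations

Let $V$ be a Euclidean space and $2\le r<\dim V$. For a map $f\colon B\to\mathrm{Gr}_r(V)$, let $\xi_f$ be the pullback of the tautological bundle. Its sphere bundle has a canonical map $\tau_f\colon S(\xi_f)\to S(V)$. For the inclusion of a subset $B$ we write $\xi_B$ and $\tau_B$.

**Definition 2.1.** A *great sphere fibration* is a compact subset $B\subset\mathrm{Gr}_r(V)$ for which $\tau_B$ is a homeomorphism. It is *smooth* if $B$ is a submanifold and $\tau_B$ is a diffeomorphism.

A *germ* at $X\in\mathrm{Gr}_r(V)$ is the germ at $X$ of a submanifold $G$ for which $\tau_G$ is a diffeomorphism onto an open set. It *extends* to a bundle $\pi\colon S(V)\to B$ if $S(P)$ is a fiber of $\pi$ for all $P\in G$ near $X$.

### 2.2. Symbols

Fix $X$ and a unit vector $x_0\in X$, and put $Z=X^\perp$. Taking graphs identifies $\mathrm{Hom}(X,Z)$ with a neighborhood of $X$ in the Grassmannian.

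A *symbol* is a linear map $\sigma\colon X\to\mathrm{End}(Z)$. It is *elliptic* if $\sigma(x)$ is invertible for $x\ne0$, and *normalized* if $\sigma(x_0)=1$. Elliptic symbols are *homotopic* if a path of elliptic symbols joins them. Between normalized symbols we may take the path $\sigma_t$ to be smooth, and also normalized, by passing to $\sigma_t(x)\sigma_t(x_0)^{-1}$.

Let $U\subset Z$ be open and $A\colon U\to\mathrm{Hom}(X,Z)$ smooth. The *symbol of $A$ at $y$* sends $x$ to the endomorphism $w\mapsto dA_y(w)x$.

**Lemma 2.2.** *The map $\tau_A$ is a local diffeomorphism if and only if the symbol of $A$ is everywhere elliptic. Germs at $X$ correspond to germs at $0$ of smooth maps $A$ with*
$$A(0)=0,\qquad A(y)x_0=y,$$
*whose symbol at $0$ is elliptic.*

*Proof.* By homogeneity, $\tau_A$ is a local diffeomorphism if and only if
$$(X\setminus0)\times U\to V,\qquad (x,y)\mapsto(x,A(y)x)$$
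is one. The derivative is block triangular, and its diagonal blocks are the identity and the symbol. This proves the first claim.

For any parametrization $A$ of a germ, $y\mapsto A(y)x_0$ is therefore a local diffeomorphism, and we use it as a coordinate. Conversely, a map $A$ as in the statement is an embedding. The map $\tau_A$ is a local diffeomorphism near the compact set $S(X)$ and is injective on $S(X)$. Hence it is injective near $S(X)$. ∎

The symbol of $A$ at $0$ is the *symbol of the germ*. It is normalized.

### 2.3. The index

Now let $r=4$ and $\dim Z=4n$, and orient $X$. Choose an oriented isometry $X\cong\mathbb H$ with $x_0=1$. Let $\gamma$ and $\bar\gamma$ be the symbols on $\mathbb H$ given by
$$\gamma(x)y=yx,\qquad \bar\gamma(x)y=y\bar x .$$
They are the Clifford multiplications of the two irreducible graded $\mathrm{Cl}_4$-modules. The restriction of $\gamma$ to $S^3$ generates the stable group $\pi_3(GL)\cong\mathbb Z$ [ABS].

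**Definition 2.3.** The *index* of an elliptic symbol $\sigma$ is the integer $d$ with $[\sigma|_{S^3}]=d\,[\gamma|_{S^3}]$ in $\pi_3(GL)$, after normalizing $\sigma$. The index of a germ is the index of its symbol.

The index is homotopy invariant and additive, and it changes sign with the orientation of $X$. The bundle clutched by $\gamma$ is a quaternionic line bundle with $c_2=\pm1$. So the bundle $E_\sigma\to S^4$ clutched by $\sigma$ satisfies
$$\langle p_1(E_\sigma),[S^4]\rangle=\pm2d. \tag{1}$$

**Example 2.4** (Clifford germs). For $0\le j\le n$, put $\sigma_j=\gamma^{\oplus(n-j)}\oplus\bar\gamma^{\oplus j}$. Let $G_{n,j}$ be the germ at $y=0$ of the family
$$P_y=\{(x,\sigma_j(x)y):x\in\mathbb H\}\subset\mathbb H\oplus\mathbb H^n,\qquad y\in\mathbb H^n .$$
Conjugation reverses the orientation of $S^3$, so $G_{n,j}$ has index $n-2j$. The germ $G_{n,0}$ belongs to the Hopf fibration. The germ $G_{n,n}$ belongs to its image under $(x,z)\mapsto(\bar x,z)$.

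## 3. The obstruction

Throughout this section, $\dim V=4n+4$ with $n\ge2$, and $\pi\colon S(V)\to B$ is a bundle with fiber $S^3$.

### 3.1. The mapping cone

We model the mapping cone of $\pi$ as $M=V\cup B$, where the ray through $v\in S(V)$ ends at $\pi(v)$. This is the Thom space of $\pi$.

The base $B$ is compact and simply connected. It is locally a retract of an open subset of the sphere, so it is a Euclidean neighborhood retract. In particular, it has the homotopy type of a CW complex and its cohomology vanishes in large degrees. The Gysin sequence and the Thom isomorphism now give
$$H^*(B)=\mathbb Z[e]/(e^{n+1}),\qquad H^*(M)=\mathbb Z[u]/(u^{n+2}),$$
where $u\in H^4(M)$ is the Thom class and $e=u|_B$ is the Euler class. By [Hat, Proposition 4C.1], both spaces are homotopy equivalent to finite complexes whose cells have dimension divisible by 4.

For such complexes we use the following standard integrality statement, proved in Appendix A.

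**Lemma 3.1.** *Let $K$ be a finite connected complex whose cells have dimension divisible by 4, and let $l\geq1$.*

1. *Every class in $H^{4l}(K)$ is the leading term of $\mathrm{ph}(\alpha)$ for some $\alpha\in\widetilde{KO}{}^{4l}(K)$.*
2. *Suppose $\alpha\in\widetilde{KO}{}^{4l}(K)$ and $\mathrm{ph}(\alpha)$ vanishes in degrees $\le4l$. Then its component in degree $4l+4$ lies in $2H^{4l+4}(K)$.*

Choose $\kappa\in\widetilde{KO}{}^4(M)$ with leading term $u$, and define $a\in\mathbb Q$ by
$$\mathrm{ph}(\kappa)=u+\frac a{12}u^2+\cdots. \tag{2}$$

**Lemma 3.2.** *The number $a$ is an integer prime to 6. If $\pi$ is a great sphere fibration, then $a\equiv\pm1\pmod8$.*

*Proof.* Let $z\in\widetilde K(M)$ be the complexification of $\kappa$. Then $z,\dots,z^{n+1}$ is a basis of $\widetilde K(M)$, and $n+1\geq3$. The Adams operation $\psi^k$ multiplies the Chern character in degree $4i$ by $k^{2i}$. Hence
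$$\psi^2z=4z+az^2+bz^3+\cdots,\qquad \psi^3z=9z+6az^2+cz^3+\cdots$$
with integer coefficients. The congruences $\psi^pz\equiv z^p\pmod p$ show that $a$ is odd and $c\equiv1\pmod3$. The coefficients of $z^3$ in $\psi^2\psi^3z=\psi^3\psi^2z$ give
$$9b+48a^2+64c=4c+108a^2+729b .$$
Thus $c=a^2+12b$, and $a$ is prime to 3.

Now suppose that $\pi$ is the sphere bundle of $\xi=\xi_B$. Since $B$ is 3-connected, $\xi$ is spin. Its half-spinor bundles $S^\pm$ are quaternionic line bundles, and $c_2(S^+)-c_2(S^-)=\pm e$. So $c_2(S^\pm)=k_\pm e$ for two consecutive integers $k_\pm$.

Let $S$ be either bundle and $c_2(S)=ke$. The class $[\mathbb H]-[S]\in\widetilde{KSp}(B)\cong\widetilde{KO}{}^4(B)$ has character
$$2-\mathrm{ch}(S)=ke-\frac{k^2}{12}e^2+\cdots .$$
Subtract $k\,\kappa|_B$ and apply Lemma 3.1(2). Since $e^2$ generates $H^8(B)\cong\mathbb Z$, we obtain
$$k(k+a)\equiv0\pmod{24}.$$
Recall that $a$ is odd. The even one of $k_\pm$ is therefore divisible by 8, and the odd one is congruent to $-a$ modulo 8. They are consecutive, so $a\equiv\pm1\pmod8$. ∎

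### 3.2. Construction

Suppose that a germ at $X$ with symbol $\sigma$ extends to $\pi$. The closure of $X$ in $M$ is a 4-sphere $\Sigma$. It is the Thom space of one fiber, so $s=u|_\Sigma$ generates $H^4(\Sigma)$.

**Lemma 3.3.** *The sphere $\Sigma$ has an open neighborhood $M^\circ\subset M$ which is a smooth manifold, and in which $\Sigma$ is a submanifold with normal bundle $E_\sigma$. Let $q\colon M\to\mathrm{Th}(E_\sigma)$ be the collapse map. For a suitable orientation of $E_\sigma$, with Thom class $t$, we have*
$$q^*t=u^n,\qquad q^*(ts)=u^{n+1}.$$

*Proof.* Represent the germ by $A\colon U\to\mathrm{Hom}(X,Z)$, with $U$ so small that its great spheres are distinct fibers of $\pi$. Their union $\Omega$ is open in $S(V)$. So $\pi(\Omega)$ is open in $B$, and we identify it with $U$. Put $M^\circ=V\cup U$.

This set is covered by two open charts. One is $V$. The other is
$$X\times U\to M^\circ,\qquad (x,y)\mapsto\begin{cases}|x|^{-2}\,(x,A(y)x),&x\ne0,\\ y\in B,&x=0.\end{cases}$$
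The transition map is a diffeomorphism from $(X\setminus0)\times U$ onto the open cone $\mathbb R_{>0}\Omega$. So the charts define a smooth structure. In both charts $\Sigma$ is $X\times0$. Along the equator $|x|=1$, the normal derivative of the transition map is $\sigma(x)$. This identifies the normal bundle.

The top cohomology groups of $M$ and $\mathrm{Th}(E_\sigma)$ are both generated by the local orientation class at $0\in V$. Hence $q^*(ts)$ generates $H^{4n+4}(M)$. Since $q^*(ts)=q^*(t)\,u$, it follows that $q^*t=\pm u^n$. We choose the orientation that gives the plus sign. ∎

### 3.3. Proof

**Theorem 3.4.** *Suppose that a germ of index $d$ extends to $\pi$.*

1. *We have $\gcd(d,24)=\gcd(n,24)$.*
2. *If $\pi$ is a great sphere fibration, then $d\equiv\pm n\pmod8$ and $d\equiv\pm n\pmod3$.*
3. *If $\pi$ is topologically equivalent to the Hopf fibration, then $d=\pm n$.*

*Proof.* The bundle $E_\sigma$ is spin of rank $4n$. By [ABS] it has a Thom class $\theta\in\widetilde{KO}{}^{4n}(\mathrm{Th}(E_\sigma))$ with
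$$\mathrm{ph}(\theta)=t\cdot\hat A(E_\sigma)^{-1}=t\Bigl(1+\frac{p_1(E_\sigma)}{24}\Bigr).$$
By (1), (2) and Lemma 3.3,
$$\mathrm{ph}(q^*\theta)=u^n\pm\frac d{12}u^{n+1},\qquad \mathrm{ph}(\kappa^n)=u^n+\frac{na}{12}u^{n+1}.$$
Apply Lemma 3.1(2) to $\kappa^n-q^*\theta\in\widetilde{KO}{}^{4n}(M)$. This gives
$$d\equiv\pm\, an\pmod{24}.$$
Claims 1 and 2 now follow from Lemma 3.2.

In the situation of claim 3, $M$ is homeomorphic to $\mathbb HP^{n+1}$, whose first Pontryagin class is $2n$ times a generator. Rational Pontryagin classes are invariant under homeomorphisms, including those of open manifolds [N, KS]. So $\langle p_1(M^\circ),[\Sigma]\rangle=\pm2n$. Since $T\Sigma$ is stably trivial, this number is also $\pm2d$ by (1). ∎

## 4. Extensions

### 4.1. Homotopy invariance

In this subsection the fiber dimension $r-1\geq 1$ is arbitrary.

**Theorem 4.1.** *Let $B$ be a smooth great sphere fibration, let $X\in B$, and let $G$ be a germ at $X$. Suppose that the symbols of $G$ and $B$ at $X$ are homotopic. Then $G$ extends to a smooth great sphere fibration which is smoothly equivalent to $B$.*

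*Proof.* Represent $G$ and $B$ near $X$ by maps $A_0$ and $A_1$ as in Lemma 2.2. Write a smooth homotopy of normalized symbols as a family of linear maps
$$L_t\colon Z\to\mathrm{Hom}(X,Z),\qquad L_0=(dA_0)_0,\quad L_1=(dA_1)_0 .$$
By compactness there is $c>0$ with $|L_t(w)x|\ge c|w||x|$ for all $t,w,x$. Put
$$\Phi(t,y)=L_t(y)+(1-t)\bigl(A_0(y)-L_0(y)\bigr)+t\bigl(A_1(y)-L_1(y)\bigr).$$
Then $\Phi(0,\cdot)=A_0$ and $\Phi(1,\cdot)=A_1$. For some constant $C$ and all small $y$,
$$\|\partial_y\Phi-L_t\|\le C|y|,\qquad \|\partial_t\Phi\|\le C|y| .$$

Choose $\delta>0$ such that these estimates hold for $|y|\le\delta$ and $2C\delta<c$. Choose a smooth function $\lambda\colon[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\delta/2,\infty)$, and satisfies $|\rho\,\lambda'(\rho)|\le\delta$. This is possible because $\int_0 d\rho/\rho$ diverges. For $0\le s\le1$ set
$$\lambda_s=1-s+s\lambda,\qquad F_s(y)=\Phi(\lambda_s(|y|),y).$$
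For $|y|\le\delta$ we have
$$\|(dF_s)_y-L_{\lambda_s(|y|)}\|\le C|y|+C|y|\,|\lambda_s'(|y|)|\le2C\delta<c .$$
So the symbol of $F_s$ is everywhere elliptic. Moreover $F_s=A_1$ for $|y|\ge\delta/2$, $F_0=A_1$, and $F_1=A_0$ near $0$.

Define $f_s\colon B\to\mathrm{Gr}_r(V)$ by $A_1(y)\mapsto F_s(y)$ for $|y|\le\delta$, and by the inclusion elsewhere. By Lemma 2.2, $\tau_{f_s}$ is a local diffeomorphism. Its source is closed and connected, and its target is simply connected, so it is a diffeomorphism. In particular $f_1$ is an injective immersion, and $f_1(B)$ is a smooth great sphere fibration extending $G$.

Finally, the homotopy $f_s$ gives an isometry $\xi_{f_0}\cong\xi_{f_1}$. Composing it with $\tau_{f_0}^{-1}$ and $\tau_{f_1}$ gives the equivalence with $B$. ∎

**Remark 4.2.** This recovers the theorem of [CGN]. For $r=2$, a normalized elliptic symbol is an endomorphism $T$ of $Z$ without real eigenvalues. Let $J$ be the complex structure that acts as $i$ on the generalized eigenspaces of $T$ in the upper half-plane. The segment from $T$ to $J$ is a homotopy, and $J$ is the symbol of the fibration by complex lines in $\mathbb C\oplus(Z,J)$.

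### 4.2. Stabilization

We return to $X=\mathbb H$. The *$N$-fold stabilization* of a germ $A$ is the germ in $V\oplus\mathbb H^N$ given by
$$A'(y,w)x=(A(y)x,\,wx),\qquad w\in\mathbb H^N.$$
It replaces the symbol $\sigma$ by $\sigma\oplus\gamma^{\oplus N}$, and it increases both $n$ and the index by $N$.

**Lemma 4.3.** *Let $\sigma,\sigma'\colon\mathbb H\to\mathrm{End}(\mathbb R^m)$ be elliptic symbols. Suppose that their restrictions to $S^3$ are homotopic through odd maps $S^3\to GL_m(\mathbb R)$. Then $\sigma\oplus\gamma^{\oplus N}$ and $\sigma'\oplus\gamma^{\oplus N}$ are homotopic for all large $N$.*

*Proof.* By polynomial approximation and taking odd parts, we may replace the homotopy by a polygonal path of odd polynomial maps with the same endpoints. For some $l\geq1$, this path lies in the vector space $\mathcal R$ of matrix functions $p(x)/|x|^{2l}$ with $p$ homogeneous of degree $2l+1$. We will realize all of $\mathcal R$ by Schur complements of symbols.

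Call the coordinates $y_\beta$ of $y\in\mathbb R^m$ the variables of level $0$. For each variable $g$ of level $i<l$ and each real coordinate $x_\alpha$ of $x$, introduce a quaternionic unknown $h$ and the equation
$$hx=x_\alpha g .$$
The four real coordinates of $h$ are variables of level $i+1$. Collect all the unknowns in a vector $w\in\mathbb H^N$. The equations take the form $D(x)w=Q(x)y$, with $D$ and $Q$ linear in $x$. The symbol $D$ is block triangular with diagonal blocks $\gamma$, so it is elliptic.

Each equation has the solution $h=x_\alpha g\,\bar x/|x|^2$. Thus the level-$i$ coordinates of $D(x)^{-1}Q(x)y$ are, up to sign, exactly the functions $\mu(x)y_\beta/|x|^{2i}$, with $\mu$ a monomial of degree $2i$. Consequently
$$(S,T)\longmapsto S+TD^{-1}Q$$
is a linear surjection onto $\mathcal R$ from the space of pairs of matrices linear in $x$, of sizes $m\times m$ and $m\times4N$. The symbol
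$$\begin{pmatrix}S&-T\\ Q&D\end{pmatrix}$$
is elliptic if and only if its Schur complement $S+TD^{-1}Q$ is invertible on $S^3$.

Lift the vertices of our polygonal path, choosing $(\sigma,0)$ and $(\sigma',0)$ at the ends. This gives a path of elliptic symbols. At its ends the symbols are block triangular, and we shrink the off-diagonal blocks to zero. This proves the claim for $N$, and hence for every larger integer. ∎

**Theorem 4.4.** *Consider a germ in $S^{4n+3}$, $n\ge1$, with $X$ oriented so that its index $d$ is nonnegative. The following are equivalent.*

1. *$d=n$.*
2. *Every sufficiently large stabilization extends to a smooth great sphere fibration which is smoothly equivalent to the Hopf fibration.*
3. *Some stabilization extends to a bundle topologically equivalent to the Hopf fibration.*

*Proof.* Clearly 2 implies 3. The proofs of Lemma 3.3 and Theorem 3.4(3) do not use $n\geq2$. So 3 gives $d+N=\pm(n+N)$ for some $N\geq 0$, and hence $d=n$.

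Suppose $d=n$. After one stabilization we may assume $m=4n\ge8$. Then $GL_m^+(\mathbb R)$ has $\pi_1=\mathbb Z/2$ and $\pi_2=0$, and its $\pi_3=\mathbb Z$ is stable. Identify $Z$ isometrically with $\mathbb H^n$, let $g$ be a coordinate reflection, and consider the symbols
$$\gamma^{\oplus n}\qquad\text{and}\qquad g\,\gamma^{\oplus n}g^{-1}.$$
Both have index $n$ and belong to isometric images of the Hopf fibration. Along the half-circle $e^{it}$, $0\le t\le\pi$, each gives a path from $1$ to $-1$. These paths differ only in one plane, where they rotate in opposite directions. So they represent the two homotopy classes of such paths.

Let $\sigma$ be the symbol of the germ. Let $\sigma'$ be the one of the two models whose path is homotopic to that of $\sigma$. The even map $x\mapsto\sigma(x)\sigma'(x)^{-1}$ descends to a map
$$\varphi\colon\mathbb RP^3\to GL^+_m(\mathbb R)$$
which is null-homotopic on $\mathbb RP^1$, and hence on $\mathbb RP^2$. So $\varphi$ factors up to homotopy through $\mathbb RP^3/\mathbb RP^2=S^3$. The composite $S^3\to\mathbb RP^3\to S^3$ has degree $\pm2$, and $\sigma,\sigma'$ have the same index. Since $\pi_3$ is torsion-free, $\varphi$ is null-homotopic.

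Thus $\sigma$ and $\sigma'$ are homotopic through odd maps. Lemma 4.3 and Theorem 4.1 give statement 2. ∎

## 5. Applications

### 5.1. Germs that do not extend

**Theorem 5.1.** *Let $n\ge2$, and put*
$$j=\begin{cases}1,&n\text{ even},\\ (n-1)/2,&n\text{ odd},\ 3\mid n,\\ (n-3)/2,&n\text{ odd},\ 3\nmid n.\end{cases}$$
*Then $G_{n,j}$ extends to no $S^3$-bundle with total space $S^{4n+3}$. Neither does any germ with homotopic symbol, in particular any $C^1$-close germ.*

*Proof.* The index $d=n-2j$ equals $n-2$, $1$ and $3$ in the three cases. In the first case exactly one of $d$ and $n$ is divisible by 4. In the other two, exactly one is divisible by 3. So $\gcd(d,24)\ne\gcd(n,24)$, and Theorem 3.4(1) applies. ∎

### 5.2. Clifford germs

**Corollary 5.2.** *Let $n\ge2$ and $0\le j\le n$.*

1. *If $G_{n,j}$ extends to a great sphere fibration, then one of $j,n-j$ is divisible by 4, and one of them is divisible by 3.*
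2. *For $n\le6$, it extends to a great sphere fibration if and only if $j\in\{0,n\}$.*
3. *For every $n$, it extends to a bundle topologically equivalent to the Hopf fibration if and only if $j\in\{0,n\}$.*

*Proof.* Insert $d=n-2j$ in Theorem 3.4 and use Example 2.4. For claim 2, note that if $0<j<n\le6$ and one of $j,n-j$ equals 4, then the other is 1 or 2. ∎

The first Clifford germ left undecided is $G_{7,3}$ in $S^{31}$.

### 5.3. Skew fibrations

The planes $P_y$ of Example 2.4 cut the hyperplane $\{\mathrm{Re}\,x=1\}\cong\mathbb R^{4n+3}$ in pairwise skew affine 3-planes. These fiber the hyperplane, because $\sigma_j(x)$ is invertible there.

**Corollary 5.3.** *For every $n\ge2$ there is a smooth fibration of $\mathbb R^{4n+3}$ by pairwise skew affine 3-planes in which no nonempty open set of fibers comes, by central projection, from a great sphere fibration of $S^{4n+3}$.*

*Proof.* Take $j$ as in Theorem 5.1. Suppose a great sphere fibration contains $P_y$ for all $y$ near $y_0$. The linear automorphism
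$$(x,z)\mapsto(x,\,z-\sigma_j(x)y_0)$$
sends $P_y$ to $P_{y-y_0}$, and it sends great sphere fibrations to great sphere fibrations. So $G_{n,j}$ would extend, contradicting Theorem 5.1. ∎

## Appendix A. Integrality of the Pontryagin character

*Proof of Lemma 3.1.* Consider the Atiyah–Hirzebruch spectral sequence $\widetilde H^p(K;KO^q)\Rightarrow\widetilde{KO}{}^{p+q}(K)$. Only columns with $4\mid p$ are nonzero. In total degree $4l$ the groups are free. In total degree $4l+1$ they vanish, and in total degree $4l-1$ they are torsion. So no nonzero differential enters or leaves total degree $4l$.

The skeletal filtration of $\widetilde{KO}{}^{4l}(K)$ therefore has quotients $\widetilde H^p(K;KO^{4l-p})\cong\widetilde H^p(K)$ for $4\mid p$. On such a quotient, the leading term of $\mathrm{ph}$ is induced by complexification $KO^{4l-p}\to KU^{4l-p}$. Up to sign, this is multiplication by 1 if $p\equiv4l\pmod8$, and by 2 if $p\equiv4l+4\pmod8$.

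Taking $p=4l$ proves claim 1. All these maps are injective, so a class as in claim 2 has filtration at least $4l+4$. Taking $p=4l+4$ proves claim 2. ∎

## References

[Ad] J. F. Adams, *On the groups $J(X)$ IV*, Topology 5 (1966).

[AA] J. F. Adams and M. F. Atiyah, *$K$-theory and the Hopf invariant*, Quart. J. Math. 17 (1966).

[AB] M. F. Atiyah and R. Bott, *On the periodicity theorem for complex vector bundles*, Acta Math. 112 (1964).

[ABS] M. F. Atiyah, R. Bott and A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964).

[CGN] P. Cahn, H. Gluck and H. Nuchi, *Deformation and extension of fibrations of spheres by great circles*, arXiv:1502.03428.

[GWY] H. Gluck, F. Warner and C. T. Yang, *Division algebras, fibrations of spheres by great spheres and the topological determination of space by the gross behavior of its geodesics*, Duke Math. J. 50 (1983).

[Har] M. Harrison, *Skew and sphere fibrations*, arXiv:2203.16412.

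[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Hi] G. Higman, *The units of group-rings*, Proc. London Math. Soc. 46 (1940).

[J] I. M. James, *The Topology of Stiefel Manifolds*, Cambridge University Press, 1976.

[KS] R. C. Kirby and L. C. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton University Press, 1977.

[N] S. P. Novikov, *Topological invariance of rational Pontrjagin classes*, Dokl. Akad. Nauk SSSR 163 (1965).

[OT] V. Ovsienko and S. Tabachnikov, *On fibrations with flat fibres*, Bull. London Math. Soc. 45 (2013).

[S] H. Sato, *On topological Blaschke conjecture III*, Lecture Notes in Math. 1201, Springer, 1986.
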